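\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof under $n-2$ reflections]{A short proof of the logarithmic Brunn--Minkowski theorem under $n-2$ reflection symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A40; Secondary 52A20.}
\keywords{Logarithmic Brunn--Minkowski inequality, reflection symmetry, equality case, direct sum}

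\begin{document}

\begin{abstract}
We give a short proof of Lu's logarithmic Brunn--Minkowski inequality, with all its equality cases, for origin-symmetric convex bodies in $\R^n$ that share $n-2$ orthogonal hyperplane symmetries. The simplification is in the equality cases. We obtain them from the H\"older estimate that proves the inequality, with no reduction to unconditional bodies and no use of surface area measures.
\end{abstract}
\maketitle

\section{Introduction}

In its multiplicative form, the Brunn--Minkowski inequality says that
\[
 V((1-\lambda)K+\lambda L)\ge V(K)^{1-\lambda}V(L)^\lambda
\]
for convex bodies $K,L\subset\R^n$ and $0\le\lambda\le1$; see \cite{Schneider}. The body on the left has support function $(1-\lambda)h_K+\lambda h_L$. The $L_p$ theory of Firey \cite{Firey} and Lutwak \cite{Lutwak} replaces this arithmetic mean by a $p$-mean. At $p=0$ one arrives at the logarithmic combination $(1-\lambda)\cdot K+_0\lambda\cdot L$, which we denote by
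\begin{equation}\label{eq:def}
 M_\lambda(K,L)=\{z\in\R^n:\ip z\nu\le h_K(\nu)^{1-\lambda}h_L(\nu)^\lambda
 \text{ for all }\nu\ne0\}.
\end{equation}
B\"or\"oczky, Lutwak, Yang and Zhang conjectured that the inequality persists for this smaller body when $K$ and $L$ are origin-symmetric, and they settled the question in the plane.

\begin{theorem}[B\"or\"oczky--Lutwak--Yang--Zhang {\cite[Theorem 1.3]{BLYZ}}]\label{thm:plane}
For origin-symmetric convex bodies $K,L\subset\R^2$ and $0<\lambda<1$, the area $V_2$ satisfies
\[
 V_2(M_\lambda(K,L))\ge V_2(K)^{1-\lambda}V_2(L)^\lambda.
\]
The extremal pairs are the pairs of dilates and the pairs of parallelograms with parallel sides.
\end{theorem}

In higher dimensions, the unconditional case goes back to Bollob\'as and Leader \cite{BL}, Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, and Saroglou \cite{Saroglou}. B\"or\"oczky and Kalantzopoulos \cite{BK} treated bodies with $n$ independent reflection symmetries and completed Saroglou's analysis of equality. Local forms of the problem were studied by Kolesnikov and Milman \cite{KM}, by van Handel \cite{vH} for zonoids, and by Iffland \cite{Iffland} for bodies of revolution. Lu then showed that $n-2$ orthogonal reflections suffice.

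\begin{theorem}[Lu {\cite[Theorem 1.2]{Lu}}]\label{thm:main}
Let $n\ge3$, and let $\rho_i$ change the sign of the $i$th coordinate of $\R^n$. If the origin-symmetric convex bodies $K,L\subset\R^n$ are preserved by $\rho_1,\ldots,\rho_{n-2}$, then
\begin{equation}\label{eq:main}
 V(M_\lambda(K,L))\ge V(K)^{1-\lambda}V(L)^\lambda\qquad(0\le\lambda\le1).
\end{equation}
For any given $0<\lambda<1$, equality holds if and only if
\begin{equation}\label{eq:split}
 \R^n=\bigoplus_{j=1}^mF_j,\qquad K=\sum_{j=1}^mK_j,\qquad L=\sum_{j=1}^mc_jK_j,
\end{equation}
where each $F_j$ is a nonzero subspace, $K_j$ is an origin-symmetric convex body in $F_j$, and $c_j>0$.
\end{theorem}

\begin{remark}\label{rem:main}
We also recover the two supplements in \cite[Remark 1.3]{Lu}. One may take $\rho_iF_j=F_j$ for all $i\le n-2$ and all $j$, and \eqref{eq:split} implies $M_\lambda(K,L)=\sum_jc_j^\lambda K_j$.
\end{remark}

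Since \cite{Lu} appeared, a preprint of OpenAI \cite{OpenAI} has proved \eqref{eq:main} for all origin-symmetric bodies, and a preprint of Liu, Sun and Xiong \cite{LSX} has extended it to centered bodies and classified equality. These much more general results rest on moment measures and elliptic regularity, and the equality case also needs a stability theorem for moment measures. We do not use them.

Our aim is a simpler proof of Theorem~\ref{thm:main}. We quote the same two theorems as Lu, namely Theorem~\ref{thm:plane} and the Pr\'ekopa--Leindler inequality with its equality case, and otherwise use only basic convexity. We keep Lu's slicing proof of \eqref{eq:main}, which is already short. We also keep the first step of the equality analysis in \cite{Lu}: corresponding planar fibers of an extremal pair differ by a linear map $B_x$, which might depend on the base point $x$.

Most of the work in \cite{Lu} comes after this step. There the side directions of parallelogram fibers are first shown to be constant. A second, $n$-dimensional application of the Pr\'ekopa--Leindler equality case, to logarithmic images of pieces of the bodies, then fixes the side ratios and reduces this case to unconditional bodies. Finally, \eqref{eq:split} is obtained by studying regular boundary points and the support of the surface area measure.

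We replace these three arguments by two uses of one observation, Lemma~\ref{lem:contact}. At every boundary point of $M_\lambda(K,L)$ some constraint in \eqref{eq:def} is active, and equality in H\"older's inequality turns its direction into a common normal of $K$ and $L$ that involves only one eigenvalue. The equality case of H\"older's inequality is also used in \cite{Saroglou,BK} and \cite[Lemma 4.4]{Lu}, once $L$ is known to be a linear image of $K$. The new point is to use it earlier, on a single fiber. The first-derivative test then shows that $B_x$ is constant, which takes care of directions and ratios together. (The idea of differentiating the vertices of the fibers comes from \cite[Lemma 4.2]{Lu}.) The same observation shows that the norm of $K$ is the maximum of the norms of the components, which is \eqref{eq:split}.

Section~\ref{sec:pre} fixes notation, Section~\ref{sec:ineq} proves the inequality, and Section~\ref{sec:eq} determines the equality cases. For the consequences of Theorem~\ref{thm:main} for cone-volume measures and bodies of revolution, see \cite{Lu}.

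\section{Preliminaries}\label{sec:pre}

We refer to \cite[Chapter 1]{Schneider} for basic convexity. A \emph{symmetric set} will mean a nonempty, compact, convex, origin-symmetric set, and a \emph{symmetric body} is one with interior points. The support function of $C$ is $h_C(\nu)=\max_{z\in C}\ip z\nu$. A vector $\nu\ne0$ is a \emph{normal} of $C$ at $z\in C$ if $\ip z\nu=h_C(\nu)$; it need not be unique.

Since \eqref{eq:main} is trivial for $\lambda=0,1$, we fix $0<\lambda<1$. We use definition \eqref{eq:def} for all symmetric sets. Then $M_\lambda(C,cC)=c^\lambda C$ for $c>0$, and if $C,C'$ lie in a subspace, $M_\lambda(C,C')$ is their logarithmic combination within that subspace.

\begin{theorem}[Pr\'ekopa--Leindler \cite{Leindler,Prekopa}, Dubuc \cite{Dubuc}]\label{thm:PL}
Let $f,g,h:\R^k\to[0,\infty)$ have finite positive integrals, and suppose that $h((1-\lambda)s+\lambda t)\ge f(s)^{1-\lambda}g(t)^\lambda$ for all $s,t$. Then $\int h\ge(\int f)^{1-\lambda}(\int g)^\lambda$. In the case of equality there are $\tau\in\R^k$ and $a>0$ with
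\[
 g(s+\tau)=af(s),\qquad h(s+\lambda\tau)=a^\lambda f(s)\qquad\text{for almost every }s.
\]
\end{theorem}

Put $k=n-2$ and $\R^n=E\oplus P$, where $E$ is spanned by $e_1,\ldots,e_k$ and $P=E^\perp$. Let $E_+=(0,\infty)^k\subset E$. For a symmetric body $Q$ preserved by $\rho_1,\ldots,\rho_k$, write $Q|E$ for its orthogonal projection onto $E$, and set
\[
 Q_x=\{y\in P:(x,y)\in Q\},\qquad D_Q=\inter(Q|E)\cap E_+.
\]
Nonempty fibers $Q_x$ are symmetric sets, because $-\rho_1\cdots\rho_k$ sends $(x,y)$ to $(x,-y)$. For $x\in E_+$, the reflections and convexity give
\begin{equation}\label{eq:box}
 Q[x]:=Q_x+\sum_{i=1}^k[-x_ie_i,x_ie_i]\subset Q.
\end{equation}
The union of the sets $Q[x]$, $x\in D_Q$, is dense in $Q$, since it contains every interior point whose first $k$ coordinates are nonzero.

\begin{lemma}\label{lem:cont}
For $x\in D_Q$, the fiber $Q_x$ is a body in $P$ that depends continuously on $x$. For each $\eta\in P$, the function $x\mapsto h_{Q_x}(\eta)$ is locally Lipschitz on $D_Q$.
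\end{lemma}

\begin{proof}
The fiber is a body because $\inter(Q|E)=(\inter Q)|E$. Convexity of $Q$ makes $x\mapsto h_{Q_x}(\eta)$ concave, hence locally Lipschitz. Pointwise convergence of support functions implies Hausdorff convergence.
\end{proof}

\section{Proof of the inequality}\label{sec:ineq}

The following estimate is a form of \cite[Lemma 3.1]{Lu}. It says that the logarithmic combination is superadditive.

\begin{lemma}\label{lem:holder}
Let $K,L$ be symmetric bodies, and let $C_j,C_j'$ be finitely many symmetric sets with $\sum_jC_j\subset K$ and $\sum_jC_j'\subset L$. Then
\[
 \sum_jM_\lambda(C_j,C_j')\subset M_\lambda(K,L).
\]
\end{lemma}

\begin{proof}
For $w_j\in M_\lambda(C_j,C_j')$ and $\nu\in\R^n$, we have by H\"older's inequality
\begin{equation}\label{eq:chain}
\begin{split}
 \sum_j\ip{w_j}\nu&\le\sum_jh_{C_j}(\nu)^{1-\lambda}h_{C_j'}(\nu)^\lambda\\
 &\le\Big(\sum_jh_{C_j}(\nu)\Big)^{1-\lambda}\Big(\sum_jh_{C_j'}(\nu)\Big)^\lambda
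 \le h_K(\nu)^{1-\lambda}h_L(\nu)^\lambda.
\end{split}
\end{equation}
Hence $\sum_jw_j\in M_\lambda(K,L)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
The body $M=M_\lambda(K,L)$ is symmetric and is preserved by $\rho_1,\ldots,\rho_k$. For $Q=K,L,M$ and $s\in\R^k$ put
\[
 f_Q(s)=e^{s_1+\cdots+s_k}V_2(Q_{e^s}),\qquad e^s=(e^{s_1},\ldots,e^{s_k}),
\]
so that $\int f_Q=2^{-k}V(Q)$. Suppose that $f_K(s)f_L(t)>0$, and let $x=e^s$, $x'=e^t$ and $x''=e^{(1-\lambda)s+\lambda t}$. Lemma~\ref{lem:holder}, applied to the summands of $K[x]$ and $L[x']$ in \eqref{eq:box}, gives
\begin{equation}\label{eq:fiber}
 M_\lambda(K_x,L_{x'})\subset M_{x''}.
\end{equation}
By Theorem~\ref{thm:plane}, $f_M((1-\lambda)s+\lambda t)\ge f_K(s)^{1-\lambda}f_L(t)^\lambda$. This also holds when the right side vanishes, so Theorem~\ref{thm:PL} yields \eqref{eq:main}.
\end{proof}

\section{The equality cases}\label{sec:eq}

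Let $T$ be a diagonalizable linear map with spectrum $0<c_1<\cdots<c_m$ and eigenspaces $F_1,\ldots,F_m$, not necessarily orthogonal. Write $T^*$ for its transpose and $T^\lambda$ for the map that multiplies $F_j$ by $c_j^\lambda$. We say that such a map $T$ \emph{splits} $C$ if
\[
 C=C_1+\cdots+C_m\quad\text{with symmetric sets }C_j\subset F_j.
\]
If $C$ is a body, each $C_j$ is then a body in $F_j$. After summands with equal $c_j$ are merged, \eqref{eq:split} says exactly that $L=TK$ for some $T$ that splits $K$.

The first two lemmas hold for symmetric bodies $K,L$ in any dimension, with $M=M_\lambda(K,L)$. They need no reflections.

\begin{lemma}\label{lem:contact}
Suppose that $T$ splits $C=\sum_jC_j$, where $C\subset K$ and $TC\subset L$. If $z\in C$ and $T^\lambda z\in\partial M$, then some vector $\nu$ is a normal of $K$ at $z$, is a normal of $L$ at $Tz$, and is orthogonal to all but one of the $C_j$. If $C$ is a body, $\nu$ is an eigenvector of $T^*$.
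\end{lemma}

\begin{proof}
By compactness of the sphere, some unit vector $\nu$ gives equality in \eqref{eq:def} at the boundary point $T^\lambda z$. Write $z=\sum_jz_j$ with $z_j\in C_j$. For $C_j'=c_jC_j$ and $w_j=c_j^\lambda z_j$, all three inequalities in \eqref{eq:chain} are then equalities. With $b_j=h_{C_j}(\nu)$, the first gives $\ip{z_j}\nu=b_j$, and the third gives
\[
 \ip z\nu=\sum_jb_j=h_K(\nu),\qquad \ip{Tz}\nu=\sum_jc_jb_j=h_L(\nu).
\]
The second says that $(b_j)$ and $(c_jb_j)$ are proportional. As the $c_j$ are distinct, only one $b_j$ is nonzero, and $\nu\perp C_i$ for $i\ne j$. If $C$ is a body, this means $\nu\perp F_i$ for $i\ne j$, so $T^*\nu=c_j\nu$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $T$ splits $K$ and $L=TK$, then $M=T^\lambda K$. In particular, $V(M)=(\det T)^\lambda V(K)=V(K)^{1-\lambda}V(L)^\lambda$.
\end{lemma}

\begin{proof}
Write $K=\sum_jK_j$ with $K_j\subset F_j$. Lemma~\ref{lem:holder} gives $T^\lambda K\subset M$. Conversely, let $w=\sum_jw_j\in M$ with $w_j\in F_j$. If $\nu\perp F_i$ for all $i\ne j$, then \eqref{eq:def} reads $\ip{w_j}\nu\le c_j^\lambda h_{K_j}(\nu)$. Such vectors $\nu$ represent all linear functionals on $F_j$, so $w_j\in c_j^\lambda K_j$.
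\end{proof}

Thus \eqref{eq:split} implies equality. From now on, $K$ and $L$ are as in Theorem~\ref{thm:main} and give equality in \eqref{eq:main}, and $D=D_K$. The next step follows \cite[Lemma 4.1]{Lu}.

\begin{lemma}\label{lem:fibers}
There are $d>0$ and a positive diagonal map $A$ of $E$ such that $D_L=AD$, $D_M=A^\lambda D$, and for every $x\in D$,
\begin{equation}\label{eq:B}
 L_{Ax}=B_xK_x,\qquad M_{A^\lambda x}=B_x^\lambda K_x,
\end{equation}
where $B_x:P\to P$ splits $K_x$ and has determinant $d^2$. If $L_{Ax}=dK_x$, then $B_x=d\Id$. Otherwise $K_x$ is a parallelogram, and $B_x$ multiplies its two side directions by different positive factors.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:PL} provides $\tau$ and $a$ for the functions $f_K,f_L,f_M$. With $A=\diag(e^{\tau_1},\ldots,e^{\tau_k})$ and $d^2=a/\det A$, we get
\[
 V_2(L_{Ax})=d^2V_2(K_x),\qquad V_2(M_{A^\lambda x})=d^{2\lambda}V_2(K_x)
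\]
for almost every $x\in E_+$. Hence the open convex sets $D$, $A^{-1}D_L$ and $A^{-\lambda}D_M$ agree up to null sets, and so they coincide. By Lemma~\ref{lem:cont}, both identities hold for every $x\in D$.

In particular, $V_2(M_{A^\lambda x})=V_2(K_x)^{1-\lambda}V_2(L_{Ax})^\lambda$. This forces equality in \eqref{eq:fiber} for $x'=Ax$, and in Theorem~\ref{thm:plane} for the pair $K_x,L_{Ax}$. That theorem supplies $B_x$, and Lemma~\ref{lem:exact} in the plane gives the second identity in \eqref{eq:B}.
\end{proof}

For $x\in D$, the map $T_x=A\oplus B_x$ splits the body $K[x]$, and
\begin{equation}\label{eq:T}
 T_xK[x]=L[Ax]\subset L,\qquad T_x^\lambda K[x]=M[A^\lambda x].
\end{equation}
So Lemma~\ref{lem:contact} is available for each $x$ separately.

\begin{proposition}\label{prop:constant}
The map $B_x$ does not depend on $x\in D$.
\end{proposition}

\begin{proof}
We may assume that the open set $U=\{x\in D:L_{Ax}\ne dK_x\}$ contains a point $x_0$. We show that $B_x$ is constant near $x_0$.

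The parallelograms $K_x$ vary continuously near $x_0$, and hence so do their four vertices. Let $y(x)$ be one of them. The normal cone of $K_x$ at $y(x)$ is also that of $L_{Ax}$ at $B_xy(x)$. If $\eta$ is interior to this cone for $x=x_0$, then for $x$ near $x_0$,
\[
 \ip{y(x)}\eta=h_{K_x}(\eta),\qquad \ip{B_xy(x)}\eta=h_{L_{Ax}}(\eta).
\]
Taking two independent such $\eta$ and using Lemma~\ref{lem:cont}, we see that $y(x)$ and $B_xy(x)$ are Lipschitz on a small ball about $x_0$. So is $B_x$, because two adjacent vertices form a basis of $P$.

Move $x$ along a segment in this ball, and denote derivatives along it by dots. The vertices and $B_x$ have derivatives at almost every point of the segment; fix such an interior point $x$. Let $y=y(x)$ be a vertex of $K_x$, let $z=(x,y)$, and let $p$ be the midpoint of an edge at $y$. By \eqref{eq:B}, $T_x^\lambda(x,p)\in\partial M$. Lemma~\ref{lem:contact} with $C=K[x]$ gives an eigenvector $\nu=(u,v)$ of $T_x^*$ that is a normal of $K$ at $(x,p)$ and of $L$ at $T_x(x,p)$. A supporting hyperplane through the midpoint of a segment in a body contains the segment. So $\nu$ is also a normal of $K$ at $z$ and of $L$ at $T_xz$, and $v$ is orthogonal to the edge. Moreover $v\ne0$, since $x\in\inter(K|E)$.

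Keep $\nu$ fixed. As $x$ moves, $z$ stays in $K$ and $T_xz$ stays in $L$, so $\ip z\nu$ and $\ip{T_xz}\nu$ are both maximal at the chosen point. Therefore
\[
 \ip{\dot z}\nu=0,\qquad \ip{\dot z}{T_x^*\nu}+\ip{\dot B_xy}v=0.
\]
Since $T_x^*\nu$ is a multiple of $\nu$, we get $\ip{\dot B_xy}v=0$. The two edges at $y$ give $\dot B_xy=0$, and the vertices span $P$, so $\dot B_x=0$. Being Lipschitz, $B_x$ is constant on every segment in the ball. Thus it is locally constant on $U$.

Finally, put $B=B_{x_0}$ and consider the open set $W=\{x\in U:B_x=B\}$. If $x\in D$ lies in its closure, then $L_{Ax}=BK_x$ by continuity. The map $d^{-1}B$ has an eigenvalue greater than $1$, so it cannot preserve the body $K_x$. Hence $x\in U$, and $x\in W$ by local constancy. As $D$ is connected, $W=D$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $T$ be the common value of the maps $T_x$, and write $z=\sum_jz_j$ for the decomposition of $z\in\R^n$ along its eigenspaces $F_j$. Each $K[x]$, $x\in D$, is split by $T$, so it is invariant under all the maps $z\mapsto\sum_j\pm z_j$. Taking the closure of the union over $x\in D$, here and in \eqref{eq:T}, we find that $K$ is invariant under these maps and that
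\[
 L=TK,\qquad M=T^\lambda K.
\]

Let $z\in\partial K$. Then $T^\lambda z\in\partial M$, and $C=\sum_j[-z_j,z_j]$ lies in $K$. Lemma~\ref{lem:contact} gives $\nu\ne0$ and an index $j$ with $\ip{z_j}\nu=\ip z\nu=h_K(\nu)$. So all components of $z$ lie in $K$, and one of them lies on $\partial K$. By homogeneity, the norm with unit ball $K$ satisfies
\[
 \|z\|_K=\max_j\|z_j\|_K\qquad(z\in\R^n).
\]
That is, $K=\sum_j(K\cap F_j)$. Together with $L=TK$, this is \eqref{eq:split}.
\end{proof}

Remark~\ref{rem:main} follows from Lemma~\ref{lem:exact} and the fact that $T$ commutes with $\rho_1,\ldots,\rho_{n-2}$.

\begin{thebibliography}{99}

\bibitem{BL} B. Bollob\'as and I. Leader, \emph{Products of unconditional bodies}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl., vol.~77, Birkh\"auser, 1995, pp.~13--24.

\bibitem{BK} K. J. B\"or\"oczky and P. Kalantzopoulos, \emph{Log-Brunn--Minkowski inequality under symmetry}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5987--6013.

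\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, and G. Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. \textbf{231} (2012), 1974--1997.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{Dubuc} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier (Grenoble) \textbf{27} (1977), no.~1, 135--165.

\bibitem{Firey} W. J. Firey, \emph{$p$-means of convex bodies}, Math. Scand. \textbf{10} (1962), 17--24.

\bibitem{Iffland} L. Iffland, \emph{The local logarithmic Brunn--Minkowski inequality for bodies of revolution}, arXiv:2602.17912, 2026.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1360.

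\bibitem{Leindler} L. Leindler, \emph{On a certain converse of H\"older's inequality. II}, Acta Sci. Math. (Szeged) \textbf{33} (1972), 217--223.

\bibitem{LSX} Y. Liu, Q. Sun, and G. Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152, 2026.

\bibitem{Lu} X. Lu, \emph{Logarithmic Brunn--Minkowski inequality under $n-2$ reflection symmetries}, arXiv:2608.20730, 2026.

\bibitem{Lutwak} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{OpenAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Saroglou} C. Saroglou, \emph{Remarks on the conjectured log-Brunn--Minkowski inequality}, Geom. Dedicata \textbf{177} (2015), 353--365.

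\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded ed., Cambridge University Press, 2014.

\bibitem{vH} R. van Handel, \emph{The local logarithmic Brunn--Minkowski inequality for zonoids}, Geometric Aspects of Functional Analysis, Lecture Notes in Math., vol.~2327, Springer, 2023, pp.~355--379.

\end{thebibliography}

\end{document}
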